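# Tau-function asymptotics for orthogonal polynomials at critical edges of every order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duits and Kuijlaars showed that the recurrence coefficients of the critical quartic weight on complex contours are governed by two Painlevé I transcendents, away from their poles. We treat all one-cut polynomial potentials whose density is positive in the bulk and vanishes at the two edges with arbitrary exponents $k_\pm+\frac12$, with arbitrary complex weights on the contours leaving the edges. The Hankel determinant, with an explicit normalization, converges to a product of two tau functions of the Painlevé I hierarchy. The convergence is locally uniform in all complex times, including at the poles. We obtain a complete expansion and compute its first correction. The asymptotics of the recurrence coefficients follow.

## 1. Introduction

### 1.1 Known results

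For $t$ near $-1/12$, let $\langle p,q\rangle$ be the integral of $pq\,e^{-n(z^2/2+tz^4/4)}$ over the four diagonal rays. The rays are oriented from left to right and have weights $\alpha,1-\beta,\beta,1-\alpha$ in quadrants $1,2,3,4$. The monic orthogonal polynomials satisfy $\pi_{n+1}=(z-b_{n,n})\pi_n-a_{n,n}\pi_{n-1}$. Put
$$\varepsilon=\Big(\frac3{2n}\Big)^{1/5},\qquad t=-\frac1{12}-\frac{x\varepsilon^4}{18}.$$
Extending Fokas, Its and Kitaev [FIK], Duits and Kuijlaars [DK, Theorem 1.2] proved
$$\frac{a_{n,n}}2=1-\varepsilon^2(y_\alpha+y_\beta)+O(\varepsilon^3),\qquad \frac{b_{n,n}}{\sqrt2}=\varepsilon^2(y_\beta-y_\alpha)+O(\varepsilon^3).$$
Here $y_\alpha,y_\beta$ are specific tronquée solutions of $y''=6y^2+x$, and $x$ is real and not a pole of either. The strongest later results I know of are the following.

* Bertola and Tovbis [BT] allow complex $x$. They also find the leading behaviour within $O(\varepsilon)$ of a pole, when $\alpha=\beta$ or when the pole belongs to only one of the two solutions.
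* Bleher and Deaño [BD] treat the cubic model, which has one critical edge. They prove expansions of the recurrence coefficients in $n^{-2/5}$, leading asymptotics of the partition function away from the poles, and convergence of its zeros to the poles.
* On the real line only even $k_\pm$ occur. Claeys and Vanlessen [CV] treat an edge with $k=2$. Dai, Du and Lu [DDL] treat every even $k$. For even real-analytic potentials they obtain the Hankel determinant with its constant and relative error $o(1)$, along one real, pole-free deformation.

Bertola and Cafasso [BC] obtain tau functions of the hierarchy from a different model, the Kontsevich integral.

### 1.2 What is new

The main results are Theorems 2 and 3. They establish the multicritical double scaling limit predicted in the physics literature [DGZ] for edges of every order. To my knowledge the following are new:

* edges of odd order $k\ge3$, and general contour weights for every $k\ge2$;
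* a complete expansion of the determinant in all complex times that is uniform through the poles, with its constant and its first correction, which couples the two edges;
* the explicit higher terms and the uniform estimates for the quartic weight in Theorem 1.

Let $Z_n=\det(\langle z^i,z^j\rangle)_{i,j=0}^{n-1}$. Let $\tau_\alpha$ be the entire function with $(\log\tau_\alpha)''=-y_\alpha$ and
$$\tau_\alpha(x)\sim(-3x/2)^{-1/48}\exp\Big(-\tfrac{2\sqrt6}{45}(-x)^{5/2}\Big),\qquad x\to-\infty.\tag{1}$$
Put $H_\alpha=\tau_\alpha'/\tau_\alpha$, and let $\Pi$ be the set of poles of $y_\alpha$ and $y_\beta$.

**Theorem 1.** Fix $\alpha,\beta\in\mathbb C$.

**(a)** There are constants $c_n=1+o(\varepsilon^2)$ such that, locally uniformly for $x\in\mathbb C$,
$$Z_n=c_n\,2^{n^2/2-1/12}e^{\zeta_R'(-1)}(2\pi)^n\varepsilon^{1/4}e^{n^2(18t^2+2t-1)}\,\mathcal Z_n,$$
$$\mathcal Z_n=\tau_\alpha\tau_\beta-\varepsilon^2\Big[\tfrac{13}{42}x^3\tau_\alpha\tau_\beta+\tfrac5{56}(\tau_\alpha''\tau_\beta+\tau_\alpha\tau_\beta'')+\tfrac14\tau_\alpha'\tau_\beta'\Big]+O(\varepsilon^4).$$
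Here $\zeta_R$ is Riemann's zeta function. The expansion of $\mathcal Z_n$ continues to all orders in $\varepsilon^2$, with entire coefficients.

**(b)** Locally uniformly on $\mathbb C\setminus\Pi$,
$$\frac{a_{n,n}}2=1-\varepsilon^2(y_\alpha+y_\beta)+\varepsilon^4A+O(\varepsilon^6),\qquad
\frac{b_{n,n}}{\sqrt2}=\varepsilon^2(y_\beta-y_\alpha)+\frac{\varepsilon^3}2(y_\beta'-y_\alpha')+O(\varepsilon^4),$$
where
$$A=-\tfrac{43}{84}x+\tfrac5{14}(y_\alpha^2+y_\beta^2)+\tfrac12y_\alpha y_\beta+\tfrac5{28}(H_\alpha y_\alpha'+H_\beta y_\beta')+\tfrac14(H_\beta y_\alpha'+H_\alpha y_\beta').$$

**(c)** Let $x$ be bounded and $\Delta=\min(1,\operatorname{dist}(x,\Pi))\ge C\varepsilon$, with $C$ large enough. Then the recurrence coefficients exist. The formulas in (b), truncated before order $\varepsilon^4$, hold with uniform error $O(\varepsilon^4/\Delta^4)$.

**(d)** Let $x_*\in\Pi$ and $x=x_*+\varepsilon\xi$.

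If $x_*$ is a pole of $y_\alpha$ only, then $Z_n$ has exactly one zero near $x_*$, at $x_*+O(\varepsilon^2)$. For $\xi\ne0,\pm1$,
$$\frac{a_{n,n}}2=1-\frac1{\xi^2}+O(\varepsilon),\qquad \frac{b_{n,n}}{\sqrt2}=-\frac1{\xi(\xi+1)}+O(\varepsilon).$$
For a pole of $y_\beta$ only, the sign of $b_{n,n}$ is reversed.

If $x_*$ is a common pole, then $Z_n$ has exactly two zeros near $x_*$, at $x_*\pm\varepsilon/2+O(\varepsilon^2)$. For $\xi\neq\pm\frac12,\pm\frac32$,
$$\frac{a_{n,n}}2=\frac{\xi^2-9/4}{\xi^2-1/4}+O(\varepsilon),\qquad b_{n,n}=O(\varepsilon).$$
In each case the formulas for the coefficients are locally uniform in $\xi$ and continue to all orders in $\varepsilon$.

The leading profiles in (d) are due to [BT] in the cases listed above.

## 2. The general theorem

### 2.1 Potentials, contours and times

Write $z=p+p^{-1}$ with $|p|>1$. For a polynomial $W=W_0+\sum_{m\ge1}W_m(p^m+p^{-m})$ define
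$$S(W)=-nW_0+\tfrac12\sum_{m\ge1} mW_m^2,\qquad G=n\log p+\sum_{m\ge1} W_mp^{-m},$$
$$\phi=G-\tfrac12(W-W_0),\qquad \phi_\pm(u)=nu-\sum_{m\ge1}(\pm1)^mW_m\sinh mu.$$
The subscripts $\pm$ label the two edges: $e^{2\phi(z)}=e^{2\phi_\pm(u)}$ for $z=\pm2\cosh u$, $\operatorname{Re}u>0$.

**Potentials.** Let $h$ be a real polynomial, positive on $(-2,2)$, such that $\frac1{2\pi}h\sqrt{4-z^2}$ is a probability density. Write $h(z)\sim q_\pm(2\mp z)^{k_\pm}$ at $\pm2$, and assume $k_+\ge\max(1,k_-)$. Let $V$ be a real polynomial whose derivative is the polynomial part of $h\sqrt{z^2-4}$. For $W=nV$,
$$\phi_\pm'(u)=-2n\,h(\pm2\cosh u)\sinh^2u.\tag{2}$$
Put
$$\varepsilon_\pm=\Big(\frac2{nq_\pm}\Big)^{1/(2k_\pm+3)},\qquad\varepsilon=\varepsilon_+ .$$

**Contours.** For an edge of order $k$ put $\psi_j=2\pi(k-2j)/(2k+3)$, $0\le j\le k$. Let $\Gamma_j^\pm$ be a piecewise smooth path from $\pm2$ to $\infty$ such that:

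* its initial direction is $\pm e^{i\psi_j}$;
* for $W=nV$, we have $\operatorname{Re}\phi<0$ on it except at its initial point;
* it ends in a ray along which the leading term of $V$ has positive real part of order $|z|^{\deg V}$.

Such paths always exist: follow steepest descent of $\operatorname{Re}\phi$ and straighten the path far away. Fix complex weights with $\sum_j\alpha_j^\pm=1$ and set
$$\Gamma=[-2,2]+\sum_j\alpha_j^+\Gamma_j^+-\sum_j\alpha_j^-\Gamma_j^-,\qquad D_n(W)=\det\Big(\int_\Gamma z^{i+j}e^{-W}dz\Big)_{i,j=0}^{n-1}.$$
This includes $\Gamma=\mathbb R$ when $k_\pm$ are even and the Euler–Lagrange inequality is strict off $[-2,2]$.

**Times.** The times $\mathbf x^\pm\in\mathbb C^{k_\pm+1}$ of $W$ are defined by
$$\phi_\pm(u)=\sum_{j=0}^{k_\pm}x_j^\pm(u/\varepsilon_\pm)^{2j+1}+O(u^{2k_\pm+3}).$$
They vanish for $W=nV$. The ratio $\sinh mu/\sinh u$ is a polynomial of degree $m-1$ in $z$. Hermite interpolation therefore gives a unique polynomial $U_{\mathbf x}$, of degree at most $k_++k_-+2$ and with $(U_{\mathbf x})_0=0$, such that $nV+U_{\mathbf x}$ has times $\mathbf x=(\mathbf x^+,\mathbf x^-)$.

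Let $\mathcal Q$ be the space of complex polynomials of degree at most $\deg V$ whose addition does not change the times. We study
$$W=nV+U_{\mathbf x}+n\varepsilon^2Q,\qquad Q\in\mathcal Q.\tag{3}$$
The difference $W/n-V$ is linear in $(\mathbf x,Q)$, polynomial in $\varepsilon_\pm^2$, and $O(\varepsilon^2)$. In particular, $D_n$ is holomorphic on any bounded set of parameters once $n$ is large.

### 2.2 The model problem

Fix $k\ge0$ and weights $\alpha_0,\dots,\alpha_k$ with sum $1$. Let $\sigma_j$ be the Pauli matrices, $E_{ij}$ the matrix units, $w=\zeta^{1/2}$, and
$$\theta(w;\mathbf x)=\sum_{j=0}^{k+1}x_jw^{2j+1},\qquad x_{k+1}=\frac{4(-1)^{k+1}}{2k+3},\qquad N=\frac1{\sqrt2}\begin{pmatrix}1&-i\\1&i\end{pmatrix}.$$
Note that $N\sigma_2N^{-1}=\sigma_3$ and $N\sigma_3N^{-1}=\sigma_1$.

The matrix $\Psi(\zeta)$ is bounded near $0$ and analytic except for the following jumps, which multiply on the right:

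* $I+\alpha_jE_{12}$ on $\arg\zeta=\psi_j$, oriented outward;
* $I+E_{21}$ on $\arg\zeta=\pm(\pi-\frac\pi{2k+3})$, oriented inward;
* $E_{12}-E_{21}$ on the negative axis, oriented inward.

At infinity we require, for some scalar $H$,
$$\Psi=\zeta^{\sigma_3/4}N\hat\Psi(w)e^{\theta\sigma_3},\qquad\hat\Psi\sim I+\sum_{j\ge1}\Psi_jw^{-j},\qquad\Psi_1=-H\sigma_3.$$
For $k=1$ and $x_1=0$ this is the problem defining $y_\alpha$ in [DK]. Define the formal series
$$\mathcal C=\hat\Psi^{-1}\partial_w\hat\Psi+\frac{\hat\Psi^{-1}\sigma_2\hat\Psi}{2w},\qquad\omega=\tfrac12\operatorname{tr}(\sigma_3\mathcal C)=\sum_{j\ge0}\omega_jw^{-2j-2}.$$
Let $\mathbf x(\lambda)$ be the times for which $\partial_w\theta=-4w^2(\lambda-w^2)^k$. We define the tau function (cf. [JMU]) by
$$d\log\tau=\varpi:=\sum_{j=0}^k\omega_j\,dx_j,\qquad\tau(\mathbf x(\lambda))\sim\lambda^{-k/24}\quad(\lambda\to+\infty).\tag{4}$$
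The function $y=-\partial_{x_0}^2\log\tau$ solves the $k$-th equation of the Painlevé I hierarchy, equation (11) below. We write $\tau_\pm,y_\pm,H_\pm$ for the objects attached to $(k_\pm,\alpha^\pm)$.

### 2.3 Statements

Put
$$F_n=\frac{D_n(W)}{2^{-1/12}e^{\zeta_R'(-1)}(2\pi)^n(\varepsilon_+\varepsilon_-)^{1/8}e^{S(W)}}.$$
Section 4.1 constructs odd local coordinates $v=f_\pm(u)$ and corrected times $\tilde{\mathbf x}^\pm$ such that
$$\phi_\pm(u)=\theta\big(f_\pm(u)/\varepsilon_\pm;\tilde{\mathbf x}^\pm\big).\tag{5}$$
They satisfy $f_\pm'(0)=1+O(\varepsilon^2)$ and $\tilde{\mathbf x}^\pm=\mathbf x^\pm+O(\varepsilon^2)$. Define constants $\kappa_\pm$ by $\tanh(u/2)=\frac v2(1+\kappa_\pm v^2+\cdots)$ at $W=nV$.

**Theorem 2.** Formula (4) defines entire functions $\tau_\pm$. For $W$ as in (3), locally uniformly in all complex $(\mathbf x,Q)$,
$$F_n=\tau_+(\mathbf x^+)\,\tau_-(\mathbf x^-)+O(\varepsilon^2).$$
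More precisely, there are constants $c_n=1+o(\varepsilon^2)$, independent of $(\mathbf x,Q)$, such that $F_n/c_n$ has a complete, locally uniform expansion with entire coefficients in the powers
$$n^{-a/(2k_++3)-b/(2k_-+3)},\qquad a,b\in\mathbb Z_{\ge0},\quad a+b\text{ even}.\tag{6}$$
Moreover $F_n/c_n=F_n^{(2)}+O(\varepsilon^4)$, where, with $\partial_\pm=\partial/\partial x_0^\pm$,
$$F_n^{(2)}=\big(f_+'(0)f_-'(0)\big)^{-1/8}\Big[\Big(1+\frac{\kappa_+\varepsilon_+^2}2\partial_+^2+\frac{\kappa_-\varepsilon_-^2}2\partial_-^2-\frac{\varepsilon_+\varepsilon_-}4\partial_+\partial_-\Big)\tau_+\tau_-\Big](\tilde{\mathbf x}).\tag{7}$$

**Theorem 3.** On compact sets where $\tau_+\tau_-\ne0$, the recurrence coefficients $a_n,b_n$ of $e^{-W}$ on $\Gamma$ exist for large $n$, and uniformly
$$a_n=1-\varepsilon_+^2y_+-\varepsilon_-^2y_-+O(\varepsilon^4),$$
$$b_n=\varepsilon_-^2y_--\varepsilon_+^2y_++\tfrac12\big(\varepsilon_-^3\partial_-y_--\varepsilon_+^3\partial_+y_+\big)+O(\varepsilon^4).$$
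Both have complete expansions in $\varepsilon_\pm$, and that of $a_n$ contains only the powers (6).

**Method.** We use the fixed-support $g$-function of [DK] and the isomonodromic interpretation of Hankel determinants [BEH]. The constant is found by deformation to the Gaussian case, as in [BI, BD, DDL]. The shape of (7) was suggested by the formal decomposition of the matrix model into two Kontsevich tau functions [AMM].

Three ingredients make the general case work. The curve $\mathbf x(\lambda)$ leads to the Airy regime for all contour weights at once. A single residue estimate, Proposition 7, holds uniformly along that curve. Finally, the maximum principle replaces any parametrix at the poles.

## 3. Analysis of the model problem

For $k=0$ and $x_0=0$ the model is the Airy problem [DKMVZ]. Its solution satisfies $\hat\Psi=I+\Psi_3^{\rm Ai}w^{-3}+O(w^{-6})$, with $N\Psi_3^{\rm Ai}N^{-1}$ off-diagonal.

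In general it suffices to find a solution of the form $Z\zeta^{\sigma_3/4}Ne^{\theta\sigma_3}$ with $Z\sim I+\sum Z_j\zeta^{-j}$. Left multiplication by $I+(Z_1)_{21}E_{12}$ then makes $\Psi_1$ a multiple of $\sigma_3$. This form also gives the formal symmetry
$$\hat\Psi(-w)=\sigma_2\hat\Psi(w)\sigma_2.\tag{8}$$
Hence $\omega$ is even. Direct expansion gives $\omega_0=H$.

**Lemma 4.** For large $\lambda$ the model is solvable at $\mathbf x(\lambda)$. Put $L=\lambda^{k+3/2}$, and let $\ell_j=L^{-1}$ for $j\le3$ and $\ell_j=L^{-2}$ for $j\ge4$. Then
$$\Psi_j=O(\ell_j\lambda^{j/2}),\qquad\Psi_3=\lambda^{3/2}\big(L^{-1}\Psi_3^{\rm Ai}+O(L^{-2})\big).$$
For $K\ge4$, the remainder in $\hat\Psi$ after the terms $j<K$ is $O(L^{-2}|\sqrt\lambda/w|^K)$, uniformly for $|\zeta|\ge C\lambda$.

*Proof.* Rescale $\zeta$ by $\lambda$. The phase becomes $L\theta_1$, with $d\theta_1/d\zeta=-2\zeta^{1/2}(1-\zeta)^k$.

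Replace the rays $\arg\zeta=\psi_j$ by the segment $[0,1]$, with weight $\sum\alpha_j=1$, followed by the rays $\zeta=1+se^{i\psi_j}$, $s\geq0$. On $(0,1]$ we have $\theta_1<0$. Since $e^{i(k+3/2)\psi_j}=(-1)^k$, on the shifted rays
$$\frac{d\theta_1}{ds}=-2s^k(\zeta e^{-i\psi_j})^{1/2}.$$
This has negative real part, because $\arg\zeta$ lies between $0$ and $\psi_j$, and $|\psi_j|<\pi$.

On the ray $\zeta=se^{i(\pi-\gamma)}$ with $\gamma=\pi/(2k+3)$, we have $\arg(1-\zeta)\in(-\gamma,0)$. Thus $\arg(d\theta_1/ds)\in[0,\frac\pi2-\frac{3\gamma}2]$, and $\operatorname{Re}\theta_1>0$. The conjugate ray is symmetric. All triangular jumps are therefore exponentially close to $I$ away from $0$.

For $\Psi e^{-L\theta_1\sigma_3}$, use the parametrix $\zeta^{\sigma_3/4}N$ outside a small disc, and the Airy parametrix in the variable $(-3L\theta_1/4)^{2/3}$ inside it. Their ratio on the circle is $I+J_1/L+O(L^{-2})$, where
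$$J_1=-\frac4{3\theta_1}\zeta^{\sigma_3/4}N\Psi_3^{\rm Ai}N^{-1}\zeta^{-\sigma_3/4}.$$
This matrix is off-diagonal. Its $12$ and $21$ entries have poles at $\zeta=0$ of order at most one and two, respectively.

Small-norm theory gives a solution. Outside the disc, $Z$ equals $I$, plus $L^{-1}$ times the principal part of $J_1$, plus the Cauchy transform of an exponentially decaying density of size $O(L^{-2})$. The last term has an expansion at infinity with coefficients and remainders $O(L^{-2})$. This expansion is uniform up to the rays, since the jumps are analytic.

In $\hat\Psi$ the principal part contributes only $w^{-1}$ and $w^{-3}$ terms, the latter with coefficient $\Psi_3^{\rm Ai}/L$. The normalizing factor contributes a $w^{-1}$ term of size $O(1/L)$, and products of size $O(L^{-2})$.

Finally, move the rays back. For $|\zeta|\ge C$ this changes $\hat\Psi$ by $O(e^{-cL|\zeta|^{k+3/2}})$. ∎

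**Lemma 5.** There is a proper analytic subset $\mathcal P\subset\mathbb C^{k+1}$, not containing $\mathbf x(\lambda)$ for large $\lambda$, off which $\Psi$ exists, is holomorphic in $\mathbf x$, and has a locally uniform expansion at infinity.

*Proof.* Since $\sum\alpha_j=1$, the cyclic product of the jumps at $0$ is $I$. So the jump conditions have a piecewise constant solution, which we scale to have determinant $\det N$. Divide $\Psi$ on the right by this solution for $|\zeta|<1$, and by $\zeta^{\sigma_3/4}Ne^{\theta\sigma_3}$ for $|\zeta|>1$.

The result is a problem normalized at infinity. Its jumps have determinant one, are consistent at the nodes, are entire in $\mathbf x$, and tend exponentially to $I$. Its singular integral operator is therefore Fredholm of index zero, and is invertible whenever the problem is solvable [Z]. Apply Lemma 4 and the analytic Fredholm theorem. The expansion follows from the Cauchy representation of the solution. ∎

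In the next lemma a prime denotes $\partial/\partial x_0$. Put $X=\hat\Psi\sigma_3\hat\Psi^{-1}$ and $r=(NXN^{-1})_{21}=\sum_{j\ge0}r_jw^{-2j}$.

**Lemma 6.** Off $\mathcal P$ we have $y:=-H'=\operatorname{tr}(\sigma_2\Psi_2)$, and
$$\omega'=r-1,\qquad(NXN^{-1})_{11}=\frac{r'}{2w},\tag{9}$$
$$\operatorname{Res}\,w\,\theta_w\,\omega\,dw=-\tfrac18,\qquad x_0^2+2\sum_{j=1}^{k+1}(2j+1)x_j\omega_{j-1}=0.\tag{10}$$
Here $\operatorname{Res}$ is the coefficient of $dw/w$. The $r_j$ are the Gelfand–Dickey polynomials $1,\,-y,\,\frac14(6y^2-y''),\dots$, and
$$\sum_{j=0}^{k+1}(2j+1)x_j\,r_j[y]=0.\tag{11}$$
Along $\mathbf x(\lambda)$,
$$\varpi=\big(-k/24+O(1/L)\big)\,d\lambda/\lambda.\tag{12}$$

*Proof.* By (8), $\Psi_2$ is a scalar matrix plus $b\sigma_2$ for some $b$. The matrix $\Psi'\Psi^{-1}$ is entire in $\zeta$. At infinity its diagonal tends to $0$, its $12$ entry is $\zeta-H'+2b+o(1)$, and its $21$ entry is $1-(H'+2b)/\zeta+o(1/\zeta)$. Thus $2b=-H'=y$, and
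$$\Psi'=\begin{pmatrix}0&\zeta+2y\\1&0\end{pmatrix}\Psi .$$
It follows that $(\Psi^{-1}\Psi_w)'=2w\Psi^{-1}E_{12}\Psi$, which gives $\omega'=r-1$.

The resulting commutator equation for $\Psi\sigma_3\Psi^{-1}$ gives
$$\Psi\sigma_3\Psi^{-1}=\frac1w\begin{pmatrix}r'/2&(\zeta+2y)r-r''/2\\ r&-r'/2\end{pmatrix}.$$
This proves (9). The determinant is $-1$, so
$$r^2+w^{-2}\big(2yr^2+\tfrac14r'^2-\tfrac12rr''\big)=1,$$
which is the Gelfand–Dickey recursion.

The matrix $\Psi_\zeta\Psi^{-1}$ is a polynomial in $\zeta$. Hence $\frac12\operatorname{tr}(\Psi_w\Psi^{-1})^2$ contains only positive powers of $w$. It also equals
$$\tfrac12\operatorname{tr}(\theta_w\sigma_3+\mathcal C)^2=\theta_w^2+2\theta_w\omega+\frac1{4w^2}+O(w^{-3}).$$
The coefficients of $w^{-2}$ and $w^0$ give (10). Differentiating the second identity of (10) in $x_0$ gives (11).

On $\mathbf x(\lambda)$, homogeneity gives $\lambda\partial_\lambda\theta=(k+\frac32)\theta-\frac12w\theta_w$. Therefore
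$$\varpi(\lambda\partial_\lambda)=(k+\tfrac32)\operatorname{Res}\theta\omega\,dw+\tfrac1{16}.$$
Here $x_0=0$ and $x_1=-\frac43\lambda^k$. By Lemma 4, $\operatorname{Res}\theta\omega\,dw=-\frac43\omega_1^{\rm Ai}+O(1/L)$. Applying (10) to the Airy problem gives $-\frac43\omega_1^{\rm Ai}=-\frac1{24}$. This proves (12). ∎

## 4. A uniform differential identity

### 4.1 Normal form

We use Levinson's theorem [L]. Let $\varphi(u,\mathbf p)$ be holomorphic near the origin, with $\varphi(u,0)=cu^m(1+O(u))$, $c\ne0$ and $m\ge2$. Then
$$\varphi=cf^m+\sum_{j\le m-2}s_j(\mathbf p)f^j,$$
where $f(u,\mathbf p)$ and $s_j$ are holomorphic, $f(u,0)=u+O(u^2)$, and $s_j(0)=0$.

This representation is unique. Indeed, at each order in $\mathbf p$ one must solve an equation $mcf_0^{m-1}\dot f+\sum\dot s_jf_0^j=$ a known function, where $f_0=f(\cdot,0)$. This equation has exactly one solution. If $\varphi$ is odd in $u$, then comparison with $-f(-u,\mathbf p)$ shows that $f$ is odd and that $s_j=0$ for even $j$.

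Apply this to $\phi_\pm/n$, with $\mathbf p=W/n-V$. We obtain (5), with $f_\pm$ holomorphic in $W/n$ near $V$. If $g_\pm$ is the inverse of $f_\pm$, then
$$\tilde x_j^\pm=[w^{2j+1}]\sum_{i\le j}x_i^\pm\big(g_\pm(\varepsilon_\pm w)/\varepsilon_\pm\big)^{2i+1},\qquad j\le k_\pm.\tag{13}$$
So in the family (3), $f_\pm$ and $\tilde{\mathbf x}^\pm$ are holomorphic in $(\mathbf x,Q,\varepsilon_+^2,\varepsilon_-^2)$, and $\tilde{\mathbf x}=\mathbf x+O(\varepsilon^2)$.

### 4.2 The estimate

Consider a family of polynomials $W$ of bounded degree. Let $\delta$ be a derivative along the family, at fixed $n$ and $\varepsilon_\pm\asymp n^{-1/(2k_\pm+3)}$. In this subsection we also allow $k_+=k_-=0$, with a real interval as the contour. Assume the following, uniformly in the family and in $n$.

**(H1)** The coefficients of $\delta W$ are $O(n)$, and (5) holds. The functions $f_\pm(u)/u$, $u/f_\pm(u)$ and $\delta\log f_\pm$ are holomorphic and bounded on a fixed disc.

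**(H2)** The contour can be deformed, and a lens opened around $[-2,2]$, as follows. In fixed small neighbourhoods $\mathcal O_\pm$ of $\pm2$, the contours are the preimages of the model rays under $\zeta=(f_\pm/\varepsilon_\pm)^2$. Outside $\mathcal O_\pm$, we have $\operatorname{Re}\phi\ge cn$ on the lips of the lens, and $\operatorname{Re}\phi\le-cn(1+|z|)$ on $\Gamma\setminus[-2,2]$.

**(H3)** One of the following holds.

* **(A)** The $\tilde{\mathbf x}^\pm$ stay in compact sets disjoint from $\mathcal P_\pm$, and $\delta\tilde{\mathbf x}^\pm=O(1)$. In this case put $\lambda_\pm=L=1$.
* **(B)** $\tilde{\mathbf x}^\pm=\mathbf x(\lambda_\pm)$, where $\lambda_\pm$ are large, $\lambda_\pm^{k_\pm+3/2}\asymp L$, and $\delta\lambda_\pm=O(\lambda_\pm)$.

Condition (H2) holds whenever $W/n$ is close to $V$. For $W=nV$ it follows from $h>0$ on $(-2,2)$ and the definition of $\Gamma$. A perturbation moves the local contours slightly and changes $\phi/n$ by $O(\|W/n-V\|(1+|z|^{\deg V}))$, so the inequalities persist.

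**Proposition 7.** Put $\rho_\pm=\varepsilon_\pm\sqrt{\lambda_\pm}$ and $\rho=\max\rho_\pm$. If $\rho$ is small enough, then $D_n\ne0$ and
$$\delta\log D_n=\delta S+\sum_\pm\Big[\varpi_\pm(\delta\tilde{\mathbf x}^\pm)-\tfrac18\,\delta\log f_\pm'(0)\Big]+O(\rho^2/L).\tag{14}$$

*Proof.* **Step 1: an exact identity.** Let $Y$ solve the problem of [FIK]. It has jump $I+\alpha(z)e^{-W}E_{12}$, where $\alpha(z)$ is the weight of the contour, and $Y=(I+O(1/z))z^{n\sigma_3}$ at infinity. Logarithmic singularities are allowed at free endpoints. The solution exists exactly when $D_n\ne0$.

Let $\mathcal K(z)=\sum c_{ij}z^{i+j}$, where $(c_{ij})$ is the inverse of the Hankel matrix. Then $\delta\log D_n=-\int_\Gamma\delta W\,\mathcal Ke^{-W}dz$. The Christoffel–Darboux formula reads $(Y^{-1}Y')_{21}=2\pi i\mathcal K$. The jump of $Y$ then gives
$$(Y^{-1}Y')_{11}(z)=\int_\Gamma\frac{\mathcal K(s)e^{-W(s)}}{z-s}ds .$$
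Hence $\delta\log D_n=-[z^{-1}]\,\delta W\,(Y^{-1}Y')_{11}$, where $[z^{-1}]$ denotes a coefficient of the expansion at infinity.

Set $T=e^{W_0\sigma_3/2}Ye^{-(G+W_0/2)\sigma_3}$ and $\Omega=\frac12\operatorname{tr}(\sigma_3T^{-1}dT)$. Then $(Y^{-1}dY)_{11}=dG+\Omega$. A residue computation in $p$ gives $-[z^{-1}]\,\delta W\,G'=\delta S$. Also $\delta W=\delta W_0+2\delta G-2\delta\phi$, where $\delta G=O(1/z)$ and $\Omega/dz=O(z^{-2})$. Therefore
$$\delta\log D_n-\delta S=2[z^{-1}]\,\delta\phi\,\Omega/dz.\tag{15}$$

**Step 2: steepest descent to all orders.** Open the lens as in [DK]. The jumps become $E_{12}-E_{21}$ on $(-2,2)$, $I+e^{-2\phi}E_{21}$ on the lips, and $I+\alpha(z)e^{2\phi}E_{12}$ elsewhere. The outer parametrix is $M=\big(\frac{z-2}{z+2}\big)^{\sigma_2/4}$.

Near $2$ we have $M=\chi^{\sigma_2/2}$, where $\chi=\tanh(u/2)$. Write $v=f_\pm(u)$ and $w=v/\varepsilon_\pm$. Since $\chi/v$ is analytic and nonzero as a function of $z$, (5) shows that
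$$M\hat\Psi_+(w)\ \text{ in }\mathcal O_+,\qquad M\sigma_3\hat\Psi_-(w)\sigma_3\ \text{ in }\mathcal O_-$$
are exact local parametrices. Write them as $J_\pm M$.

Expand $J_\pm$, treating the $\varepsilon_\pm$ in $w=v/\varepsilon_\pm$ as formal variables and freezing everything else. "Degree" will mean total degree in these two variables. By (8), the coefficients are meromorphic in $z\in\mathcal O_\pm$, with poles only at $\pm2$. By Lemmas 4 and 5, the term of degree $j\geq1$ is $O(\ell_j\rho^j)$ on $\partial\mathcal O_\pm$.

There are formal series $R,R^\pm$ with constant term $I$ such that
$$R=R^\pm J_\pm,\tag{16}$$
where the other coefficients of $R$ are rational and vanish at infinity, and those of $R^\pm$ are analytic in $\mathcal O_\pm$. Indeed, the degree $j$ term of $R$ is the sum of the principal parts at $\pm2$ of $\sum_{i<j}R_i^\pm J_{\pm,j-i}$. Since $\ell_i\ell_j\le\ell_{i+j}$, all terms of degree $j\ge1$ are again $O(\ell_j\rho^j)$ on $\partial\mathcal O_\pm$.

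Fix a large $K$ and discard terms of degree $\ge K$. Multiply the three parametrices on the left by the truncated $R,R^\pm$. The error problem then has jumps $I+O(\rho^K/L^2)$ on $\partial\mathcal O_\pm$, and $I+O(e^{-cn(1+|z|)})$ elsewhere. It is solvable for small $\rho$, so $D_n\neq0$. Each nonconstant coefficient of its solution at infinity is $O(\rho^K/L^2+e^{-cn})$.

With $k=\max k_\pm$ we have $n\asymp L\rho^{-2k-3}$ and $\rho\ge cn^{-1/3}$. So in (15) we may replace $\Omega$ by the truncation of the formal series computed from $RM$, at a cost $O(\rho^{K-2k-3}/L)$.

Each coefficient of the formal series $\delta\phi\,\Omega$ is a rational differential in $z$ whose only finite poles are $\pm2$. A circuit in $v$ covers a circuit in $z$ twice. Hence, with $\Omega$ now denoting the truncated series,
$$\delta\log D_n-\delta S=\sum_\pm\operatorname*{Res}_{v=0}\delta\phi_\pm\,\Omega+O(\rho^{K-2k-3}/L).\tag{17}$$

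**Step 3: the residues.** We treat $+2$. The other edge follows by $z\mapsto-z$ and conjugation with $\sigma_3$. By (16), $RM=R^+M\hat\Psi_+$. Therefore
$$\Omega=\omega\,dw+\tfrac12\operatorname{tr}(XB),\qquad B=\tfrac12\sigma_2\,d\log(\chi/v)+M^{-1}(R^+)^{-1}dR^+M.$$
Conjugation by $M$ creates at most a simple pole in $v$, while $dz=O(v)\,dv$. Thus $B=\sum_{l\ge0}B_lv^l\,dv$ is holomorphic, with $B_l=O(1)$. Since $\chi/v$ is even, $B_0=O(\rho)$.

Write $\delta\log f_+=\sum_{l\ge0}e_lv^{2l}$. By (5),
$$\delta\phi_+=\sum_j\delta\tilde x_jw^{2j+1}+w\theta_w\sum_le_lv^{2l}=:\sum_{i\text{ odd}}d_iw^i .$$
Put $X=\sum X_jw^{-j}$. By (10), the residue equals
$$\varpi_+(\delta\tilde{\mathbf x}^+)-\frac{e_0}8+\sum_{l\ge1}e_l\varepsilon_+^{2l}\sum_{j=0}^{k_++1}(2j+1)\tilde x_j\omega_{j+l}+\frac12\sum_{i,l}d_i\,\varepsilon_+^{l+1}\operatorname{tr}(X_{i+l+1}B_l).\tag{18}$$
Truncation makes both sums finite. In case (A) both are $O(\rho^2)$.

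In case (B), with $\lambda=\lambda_+$,
$$\tilde x_j=O(L\lambda^{-j-1/2}),\quad d_i=O(L\lambda^{-i/2}),\quad\omega_j=O(\ell_{2j+1}\lambda^{j+1/2}),\quad X_j=O(\ell_j\lambda^{j/2}).$$
Also $\tilde x_0=d_1=0$. So the two sums involve only $\omega_j$ with $j\ge2$ and $X_j$ with $j\ge4$, all of which carry the factor $L^{-2}$. The terms of the sums are $O(\rho^{2l}/L)$ and $O(\rho^{l+1}\|B_l\|/L)$, respectively. Both are $O(\rho^2/L)$, which proves (14). ∎

## 5. Proof of Theorem 2

### Step 1: convergence, including at the poles

Let $\mathcal U=\{(\mathbf x,Q):\mathbf x^\pm\notin\mathcal P_\pm\}$. This set is open and connected. Fix a base point $*\in\mathcal U$.

In the family (3), $\delta\log f_\pm=O(\varepsilon^2)$. Proposition 7(A) gives
$$d\log F_n=\varpi_++\varpi_-+O(\varepsilon^2)$$
locally uniformly on $\mathcal U$. Integrating along paths, $F_n/F_n(*)$ converges locally uniformly on $\mathcal U$ to a nonvanishing function with logarithmic differential $\varpi_++\varpi_-$.

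The complement of $\mathcal U$ is a proper analytic set. So, in suitable linear coordinates, every point is the centre of a polydisc $\mathbb D\times\mathbb D'$, with $\mathbb D\subset\mathbb C$, such that $\partial\mathbb D\times\overline{\mathbb D'}\subset\mathcal U$. The maximum principle in the first variable gives:

**(E)** For functions holomorphic on an exhausting sequence of balls, locally uniform bounds and locally uniform convergence on $\mathcal U$ extend to the whole parameter space.

Thus the limit is entire. By the form of its logarithmic differential, it is independent of $Q$ and is a product of entire functions $\tau_\pm(\mathbf x^\pm)$ with $d\log\tau_\pm=\varpi_\pm$. By (12) we may rescale them so that
$$\tau_\pm(\mathbf x(\lambda))=\lambda^{-k_\pm/24}\big(1+O(\lambda^{-k_\pm-3/2})\big).\tag{19}$$

### Step 2: all orders

Take $K$ arbitrarily large in (17). By (18), each residue is a series in nonnegative powers of the explicit variables $\varepsilon_\pm$. Its coefficients are holomorphic in $(\mathbf x,Q,\varepsilon_+^2,\varepsilon_-^2)$ by Section 4.1.

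Change the signs of both explicit variables. By (8), $J_\pm$ and hence $R$ are conjugated by $\sigma_2$. Since $M$ commutes with $\sigma_2$, the series $\Omega$ changes sign. The function $\delta\phi_\pm$, at fixed $v$, is an odd polynomial in $1/\varepsilon_\pm$, so it also changes sign. Hence only even total degrees occur in the residues.

Integrating and exponentiating, we find that $F_n/F_n(*)$ has a complete expansion on $\mathcal U$ in the powers (6). Now apply (E) successively to the remainders, each divided by the next power in (6). This shows that all coefficients are entire and that the expansion holds everywhere.

### Step 3: the first correction

Here $e_l=O(\varepsilon^2)$, so the first sum in (18) is $O(\varepsilon^4)$. In the second sum we need only $B_0$ to first order and $B_1$ to order zero. By parity, the remaining terms contribute $O(\varepsilon^4)$.

Conjugate all matrices by $N$. Then $M$ becomes $\chi^{\sigma_3/2}$. Up to $O(\varepsilon^2)$,
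$$J_+=I-\frac{\varepsilon_+H_+}v(\chi E_{12}+\chi^{-1}E_{21}),\qquad R=I-\frac{2\varepsilon_+H_+}{z-2}E_{21}+\frac{2\varepsilon_-H_-}{z+2}E_{12},$$
and so
$$R^+_{12}=\frac{2\varepsilon_-H_-}{z+2}+\varepsilon_+H_+\frac\chi v .$$
Use $z=2+v^2+\cdots$, $\chi/v=\frac12(1+\kappa_+v^2+\cdots)$ and $M^{-1}E_{12}M=\chi^{-1}E_{12}$. This gives
$$B_0=\big(2\kappa_+\varepsilon_+H_+-\tfrac12\varepsilon_-H_-\big)E_{12}+O(\varepsilon^2),\qquad B_1=\kappa_+\sigma_3+O(\varepsilon).$$

The form $\varpi_+$ is closed by Step 1. With (9), this gives $\sum_jr_{j+1}\delta x_j=\delta H_+$. By (9) again, the second sum in (18) equals
$$\big(\kappa_+\varepsilon_+^2H_+-\tfrac14\varepsilon_+\varepsilon_-H_-\big)\delta H_++\tfrac12\kappa_+\varepsilon_+^2\,\delta(\partial_+H_+)+O(\varepsilon^4).$$
Adding the other edge, we obtain
$$\delta\Big[\sum_\pm\tfrac12\kappa_\pm\varepsilon_\pm^2\frac{\partial_\pm^2\tau_\pm}{\tau_\pm}-\tfrac14\varepsilon_+\varepsilon_-H_+H_-\Big]+O(\varepsilon^4).$$
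Thus $d\log F_n=d\log F_n^{(2)}+O(\varepsilon^4)$ on $\mathcal U$. Define $c_n=F_n(*)/F_n^{(2)}(*)$. Integration and (E) give
$$F_n/c_n=F_n^{(2)}+O(\varepsilon^4)\tag{20}$$
everywhere. Since $F_n^{(2)}(*)$ has an expansion in the powers (6), so does $F_n/c_n$. It remains to prove $c_n=1+o(\varepsilon^2)$.

### Step 4: a path to a regular potential

For $0<\eta\le\eta_0$, with $\eta_0$ small and fixed, put $s_\pm=(2\eta/q_\pm)^{2/(2k_\pm+3)}$ and
$$h_\eta(z)=C_\eta\,h(z)\prod_\pm\Big(\frac{2+s_\pm\mp z}{2\mp z}\Big)^{k_\pm}.$$
The constant $C_\eta$ keeps the total mass equal to one. Let $V_\eta$ be the corresponding potential, with $V_\eta(0)=V(0)$. It has the same degree as $V$, is analytic in $(s_+,s_-)$, and equals $V$ at $s_\pm=0$.

Take $W=nV_\eta$. By (2), the zeros of $\phi_\pm'$ near $0$ are a double zero at $0$ and zeros of order $k_\pm$ at $u_\pm$ and $-u_\pm$, where $2\cosh u_\pm=2+s_\pm$. The map $f_\pm$ is odd and conformal, and is real by uniqueness. These zeros determine the polynomial $\theta_w$ in (5), so
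$$\tilde{\mathbf x}^\pm=\mathbf x(\lambda_\pm),\qquad\lambda_\pm=\frac{f_\pm(u_\pm)^2}{\varepsilon_\pm^2},\qquad\lambda_\pm^{k_\pm+3/2}=n\eta\,\big(1+O(s_++s_-)\big).$$

Proposition 7(B) therefore applies when $n\eta$ is large, with $\delta=\eta\partial_\eta$, $L=n\eta$ and $\rho^2\asymp\eta^{2/(2k_++3)}$. For
$$\Phi_n(\eta)=F_n\prod_\pm\frac{f_\pm'(0)^{1/8}}{\tau_\pm(\mathbf x(\lambda_\pm))}$$
it gives
$$\eta\,\partial_\eta\log\Phi_n=O\big(n^{-1}\eta^{2/(2k_++3)-1}\big).\tag{21}$$

### Step 5: the value at $\eta_0$

Let $\mathcal I=[-2-s_-,2+s_+]$. Pull back the shifted rays of Lemma 4. This deforms $\Gamma$ into $\mathcal I$ plus tails on which $\operatorname{Re}\phi\le-cn(1+|z|)$.

Let $P_j$, $j<n$, be the orthonormal polynomials for the positive weight $e^{-W}$ on $\mathcal I$. The Bernstein–Markov inequality gives $P_j^2e^{-W}\le e^{o(n)}$ on $[-2,2]$. The maximum principle for $P_je^{-G}$ then gives $|P_j^2e^{-W}|\le e^{o(n)+2\operatorname{Re}\phi}$ everywhere.

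So the Gram matrix of the $P_j$ on $\Gamma$ is exponentially close to the identity. Replacing $\Gamma$ by $\mathcal I$ therefore changes $D_n$ by a factor $1+O(e^{-cn})$. The same argument compares $\mathcal I$ with $\mathbb R$ for the Gaussian weight.

On $\mathcal I$, interpolate linearly between $z^2/2$ and $V_{\eta_0}$. The corresponding polynomials $\tilde h=1-\gamma+\gamma h_{\eta_0}$, $0\le\gamma\le1$, are positive in the interior of $\mathcal I$. Proposition 7(A) applies with both edge orders equal to $0$, zero times, scale $(2/n)^{1/3}$, and local coordinates $(-3\phi_\pm/(2n))^{1/3}$. These coordinates have derivative $\tilde h(\pm2)^{1/3}$ at $0$. Hence
$$\partial_\gamma(\log D_n-S)=-\tfrac1{24}\partial_\gamma\log\big(\tilde h(2)\tilde h(-2)\big)+O(n^{-2/3}).$$

The Gaussian determinant is
$$(2\pi)^{n/2}n^{-n^2/2}\prod_{j<n}j!=(2\pi)^ne^{-3n^2/4}n^{-1/12}e^{\zeta_R'(-1)}\big(1+O(1/n)\big),$$
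and $S(nz^2/2)=-3n^2/4$. Thus we recover on $\Gamma$ the known one-cut formula
$$D_n(nV_{\eta_0})=(2\pi)^ne^{S+\zeta_R'(-1)}\prod_\pm\big(nh_{\eta_0}(\pm2)\big)^{-1/24}\big(1+O(n^{-2/3})\big).$$

Comparing coefficients of $u^3$ in (5) gives $nh_{\eta_0}(\pm2)=2\lambda_\pm^{k_\pm}(f_\pm'(0)/\varepsilon_\pm)^3$. Together with (19), this shows
$$\Phi_n(\eta_0)=1+O(n^{-2/3}).$$

### Step 6: matching

Fix a large $L$ and integrate (21) from $L/n$ to $\eta_0$. Since $k_+\ge1$,
$$\Phi_n(L/n)=1+O\big(n^{-2/3}+\varepsilon^2L^{-3/5}\big),$$
with a constant independent of $L$.

For fixed $L$, the potential $nV_{L/n}$ has the form (3) with $(\mathbf x,Q)$ bounded in $n$. Indeed, $V_{L/n}-V=O(\varepsilon^2)$, the times $\tilde{\mathbf x}$ are bounded, and the triangular map (13) has a bounded inverse.

Lemmas 4 and 6 give $H_\pm=O(\lambda_\pm^{1/2}/L)$ and $y_\pm=O(\lambda_\pm/L)$, where $\lambda_\pm=O(L^{2/3})$. So (20) gives
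$$\Phi_n(L/n)=c_n\big(1+O(\varepsilon^2L^{-1/3})+O_L(\varepsilon^4)\big).$$
As $n^{-2/3}=o(\varepsilon^2)$, we obtain $\limsup_n|c_n-1|/\varepsilon^2\le CL^{-1/3}$. Letting $L\to\infty$ completes the proof of Theorem 2. ∎

## 6. Proof of Theorem 3

Let $\mathcal D_m=\partial/\partial W_m$. The classical Toda identities are
$$\mathcal D_1^2\log D_n=\frac{D_{n+1}D_{n-1}}{D_n^2}=a_n,$$
$$\mathcal D_1\mathcal D_2\log D_n=a_n(b_n+b_{n-1}),\qquad\mathcal D_1a_n=-a_n(b_n-b_{n-1}).$$
They are identities between rational functions of the moments, so they hold for complex weights. If $D_n\neq0$ and $\mathcal D_1^2\log D_n\ne0$, then $D_{n\pm1}\ne0$, and $\pi_{n-1},\pi_n,\pi_{n+1}$ exist.

Eliminating $b_{n-1}$ and inserting the explicit $S$, we get
$$a_n=1+\mathcal D_1^2\log F_n,\qquad2a_nb_n=(\mathcal D_1\mathcal D_2-\mathcal D_1^3)\log F_n.\tag{22}$$
For $m=1,2$, the definition of the times gives
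$$\mathcal D_m=-\sum_\pm(\pm1)^m\sum_{j=0}^{k_\pm}\frac{(m\varepsilon_\pm)^{2j+1}}{(2j+1)!}\frac\partial{\partial x_j^\pm}.\tag{23}$$
Locally uniform holomorphic expansions can be differentiated term by term. Substituting Theorem 2 into (22) gives the stated formulas and the complete expansions. The parity statement holds because $\mathcal D_1$ is odd in $(\varepsilon_+,\varepsilon_-)$. ∎

## 7. Proof of Theorem 1

Rescale the variable of [DK] by $\sqrt2$. Then $W=n(z^2+tz^4)$ and
$$Z_n=2^{n^2/2}D_n,\qquad a_{n,n}=2a_n,\qquad b_{n,n}=\sqrt2\,b_n.$$
Here $h=(4-z^2)/3$, $k_\pm=1$, $q_\pm=4/3$, $\varepsilon_\pm=\varepsilon$, $\alpha_0^+=\alpha$ and $\alpha_0^-=\beta$. The rays deform to a contour $\Gamma$ of our type [DK, §4.1].

Since $W_0=n(2+6t)$, $W_2=n(1+4t)$ and $W_4=nt$, we have $S=n^2(18t^2+2t-1)$. The space $\mathcal Q$ consists of constants, on which $F_n$ does not depend.

**The tau function.** For $k=1$, the second identity of (10) reads
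$$8\,\partial_{x_1}\tau+6x_1\,\partial_{x_0}\tau+x_0^2\,\tau=0.$$
Its solution is
$$\tau\big(x+\tfrac38x_1^2,x_1\big)=\tau(x,0)\exp\Big(-\tfrac18\int_0^{x_1}\big(x+\tfrac38s^2\big)^2ds\Big).\tag{24}$$
The point $\mathbf x(\lambda)=(0,-4\lambda/3)$ corresponds to $x=-2\lambda^2/3$. By (19), $\tau(x,0)\sim\lambda^{-1/24}e^{-16\lambda^5/405}$, which is (1). Hence $\tau_+(\cdot,0)=\tau_\alpha$ and $\tau_-(\cdot,0)=\tau_\beta$. Their zeros are simple, because $y\sim(x-x_*)^{-2}$ at every pole of a Painlevé I solution.

**(a) and (b).** Add $\mu z/\varepsilon$ to $W$, with $\mu$ bounded, and put $x_\pm=x\mp\mu$. Then
$$\phi_\pm=n\big(\tfrac8{15}u^5+\tfrac{16}{63}u^7+\cdots\big)+\frac x{12\varepsilon}(\sinh4u+4\sinh2u)\mp\frac\mu\varepsilon\sinh u .$$
Thus $x_0^\pm=x_\pm$ and $x_1^\pm=\varepsilon^2(\frac43x\mp\frac16\mu)$.

Since $W/n-V=O(\varepsilon^4)$, we have $f_\pm=u+\frac2{21}u^3+O(u^5)$ up to $O(\varepsilon^4)$. So $\kappa_\pm=-\frac2{21}-\frac1{12}=-\frac5{28}$. By (13), up to $O(\varepsilon^4)$,
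$$\tilde x_0^\pm=x_\pm,\qquad\tilde x_1^\pm=\varepsilon^2\big(\tfrac76x+\tfrac1{14}x_\pm\big).$$
Now (7) and (24) give
$$\frac{F_n}{c_n}=\tau_\alpha(x_+)\tau_\beta(x_-)\Big\{1-\varepsilon^2\sum_\pm\Big[\frac{x_\pm^2}8\Big(\frac{7x}6+\frac{x_\pm}{14}\Big)+\frac5{56}(H_\pm^2-y_\pm)\Big]-\frac{\varepsilon^2}4H_+H_-\Big\}+O(\varepsilon^4),$$
where $H_\pm,y_\pm$ are evaluated at $(x_\pm,0)$. Setting $\mu=0$ proves (a).

By (22), $a_n=1+\varepsilon^2\partial_\mu^2\log F_n$. At $\mu=0$:

* each cubic polynomial in the sum has second derivative $\frac{29}{84}x$;
* $(H^2-y)''=-4y^2-2Hy'-x$;
* $\partial_\mu^2(H_+H_-)=-H_\beta y_\alpha'-H_\alpha y_\beta'-2y_\alpha y_\beta$.

These give the formula for $A$. The formula for $b_{n,n}$ follows from Theorem 3, since $x_1^\pm=O(\varepsilon^2)$.

**(c)** Work in the space of times, on the polydisc of radius $c\Delta$ about $\mathbf x^\pm=(x,\frac43x\varepsilon^2)$, with $c$ small. By (24) and the simplicity of the zeros, $|\tau_\pm|\ge c'\Delta$ there. Theorem 2 gives
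$$\log\frac{F_n}{\tau_+\tau_-}=O(\varepsilon^2/\Delta^2).$$
By (23) and Cauchy's estimate, this term contributes $O(\varepsilon^4/\Delta^4)$ to (22).

Derivatives of $\log\tau_\pm$ of order $j\ge1$ are $O(\Delta^{-j})$. So dropping the $x_1$-derivatives in (23), and setting $x_1=0$, also costs $O(\varepsilon^4/\Delta^4)$. Finally, $a_n=1+O(\varepsilon^2/\Delta^2)$ is nonzero for $C$ large. This proves (c).

**(d)** By (a) and Hurwitz's theorem, $Z_n$ has one zero near $x_*$, or two if the pole is common. In the first case, (a) places the zero at $x_*+O(\varepsilon^2)$.

Add $\mu_1z+\mu_2(z^2-2)$ to $W$, with $\mu_1,\mu_2$ bounded, so that $\mathcal D_m=\partial_{\mu_m}$. Then $x_0^\pm=x_*+\varepsilon\xi_\pm$ with $\xi_\pm=\xi\mp\mu_1-2\mu_2$, and $x_1^\pm=O(\varepsilon^2)$. By (7), up to a nonzero factor independent of $(\xi,\mu_1,\mu_2)$, the function $F_n$ equals
$$\xi_++O(\varepsilon),\qquad\xi_-+O(\varepsilon),\qquad\text{or}\qquad\xi_+\xi_--\tfrac14+O(\varepsilon).$$
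The three cases are a pole of $y_\alpha$ only, a pole of $y_\beta$ only, and a common pole. By Theorem 2, each expression extends to a complete expansion in $\varepsilon$.

The third expression locates the two zeros at $\xi=\pm\frac12+O(\varepsilon)$. Inserting the three expressions in (22) gives the stated profiles and their complete expansions. ∎

**Remark.** For $\alpha=\beta$, the Freud equation at order $\varepsilon^6$ requires $A''-12yA=2y'^2-12y^3+6xy$. Our coefficient $A=-\frac{43}{84}x+\frac{17}{14}y^2+\frac67Hy'$ satisfies this equation, which gives an independent check on the constants.
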